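\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{conjecture}[thm]{Conjecture}
\newcommand{\R}{{\mathord{\mathbb R}}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\da}{\downarrow}
\newcommand{\ua}{\uparrow}
\numberwithin{equation}{section}

\begin{document}

\title{\bf REARRANGEMENT INEQUALITIES FOR PAIRS OF POSITIVE MATRICES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carlen and Lieb conjectured that $\|A+B\|_p^p+\|A-B\|_p^p$, where
$\|\cdot\|_p$ is the $C^p$ trace norm, lies between the two values obtained by
arranging the singular values of $A$ and $B$ in the same order and in opposite
orders. Both bounds are known to fail for general matrices. We prove that both
hold for every pair of positive semidefinite matrices and every
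$1\le p<\infty$, and we find the cases of equality. For $1\le p\le2$ we also
prove the second bound whenever $A+B$ and $A-B$ are positive semidefinite. The
main tool is an exact formula for the effect of rearrangement on
$\tr f(xA+yB)$. Its kernel is nonnegative, and is built from the arguments of
the eigenvalues of $(A-s)(B-t)^{-1}$.
\end{abstract}

\section{Introduction}\label{intro}

This paper concerns two rearrangement inequalities for matrices proposed by
Carlen and Lieb \cite{CL}. Our main results, Theorems \ref{thm1} and
\ref{thm2}, extend the two main theorems of \cite{CL} and the later
improvements of them by Chayes \cite{Ch}.

It is useful to look first at the commutative case. For $a\in\R^n$, let $a^\da$
and $a^\ua$ be its decreasing and increasing rearrangements. Lorentz's
inequality \cite{Lo} (see also \cite[Theorem 2.2]{AL}) says that
\begin{equation}\label{lorentz}
\sum_j J(a_j^\da,b_j^\ua)\le\sum_j J(a_j,b_j)\le\sum_j J(a_j^\da,b_j^\da)
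\qquad{\rm if}\qquad \frac{\partial^2J}{\partial s\,\partial t}\ge0\ .
\end{equation}
On the quadrant $s,t>0$, the mixed derivative of $J(s,t)=|s+t|^p+|s-t|^p$,
$p>1$, has the sign of $p-2$. Hence, for nonnegative vectors,
$\|a+b\|_p^p+\|a-b\|_p^p$ is extremal when $a$ and $b$ are ordered similarly or
oppositely.

One proof of (\ref{lorentz}) goes back to Hoeffding \cite{Ho}. Let
$\theta_{a,b}(s,t)$ be the number of $j$ for which $a_j-s$ and $b_j-t$ have
opposite signs. This number is smallest when $a$ and $b$ are similarly ordered
and largest when they are oppositely ordered, and
\begin{equation}\label{hoeffding}
\sum_j J(a_j^\da,b_j^\da)-\sum_j J(a_j,b_j)=
\frac12\iint\frac{\partial^2J}{\partial s\,\partial t}
\left(\theta_{a,b}-\theta_{a^\da,b^\da}\right)\dd s\dd t\ .
\end{equation}
Now $\pi\theta_{a,b}(s,t)$ is also the sum of the absolute values of the
arguments of the numbers $(a_j-s)/(b_j-t)$. We shall show that the whole proof
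remains valid for noncommuting Hermitian matrices if these numbers are replaced
by the eigenvalues of $(A-s)(B-t)^{-1}$, which may be complex.

The use of the nonreal eigenvalues of a pencil to represent traces is due to
Hein\"avaara \cite{He}. His tracial joint spectral measure settled the matrix
version of Hanner's inequality \cite{BCL}, the problem that motivated
\cite{CL}. Its density is a sum of absolute values of imaginary parts of such
eigenvalues, and we borrow from him the device of reaching the eigenvalues by
integrating the logarithm of a determinant. The formula closest to ours is that
of Dinh, Le and Vuong \cite{DLV}. They use the imaginary parts of the
eigenvalues of $(B-t)(A-s)^{-1}$ to compare $B$ with its pinching by the
spectral projections of $A$. That operation changes the spectrum of $B$, and
its effect is governed by $\partial^2J/\partial t^2$. For rearrangement, the
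spectra must be kept fixed and the mixed derivative must appear, and it is the
arguments of the eigenvalues that accomplish this.

\section{Definitions and Main Theorems}\label{definitions}

All matrices are complex and $n\times n$. We write $|A|=(A^*A)^{1/2}$,
$\|A\|_p^p=\tr|A|^p$, and
$$\Phi_p(A,B)=\|A+B\|_p^p+\|A-B\|_p^p\ ,\qquad 1\le p<\infty\ .$$
If $A$ is Hermitian, $A^\da$ and $A^\ua$ are the diagonal matrices that list
its eigenvalues in decreasing and in increasing order. Thus $|A|^\da$ and
$|A|^\ua$ list the singular values of an arbitrary $A$. In this notation, the
conjectures of \cite{CL} are as follows.

\begin{conjecture}\label{conjone}
If $1\le p\le2$, then
\begin{equation}\label{C1}
\Phi_p(A,B)\ge\Phi_p(|A|^\da,|B|^\da)\ ,
\end{equation}
and the opposite inequality holds if $p>2$.
\end{conjecture}

\begin{conjecture}\label{conjtwo}
If $1\le p\le2$, then
\begin{equation}\label{C2}
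\Phi_p(A,B)\le\Phi_p(|A|^\da,|B|^\ua)\ ,
\end{equation}
and the opposite inequality holds if $p>2$.
\end{conjecture}

Chayes \cite{Ch} showed that neither is true for all
matrices.\footnote{A remark in \cite[Section 2]{Ch2} describes the
counterexamples of \cite{Ch} as including positive semidefinite pairs. None of
the counterexamples given in \cite{Ch} is such a pair, and by Theorem
\ref{thm1} there can be none.} Apart from special algebraic situations, such as
commuting pairs, the following is known.
\begin{enumerate}
\item Conjecture \ref{conjone} holds if $A\ge B\ge0$, for $1\le p\le2$
\cite{CL} and for $2\le p\le3$ \cite{Ch}.
\item Conjecture \ref{conjone} holds for all matrices if $p$ is an even integer
\cite{TJ}. A recent inequality of Kumar and Meka \cite{KM} gives the same for
all $p\ge3$, as we explain in the appendix.
\item Conjecture \ref{conjtwo} is asserted in \cite{CL} for $A\ge|B|$ and
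$1\le p\le2$. Chayes \cite{Ch} observed that the proof needs a stronger
hypothesis, namely that the smallest eigenvalue of $A$ be at least the largest
singular value of $B$. Under that hypothesis she proved the conjecture for
Hermitian $A$, $B$ and $1\le p\le3$.
\end{enumerate}

For positive matrices, it turns out that one needs neither a relation between
$A$ and $B$ nor a restriction on $p$.

\begin{thm}\label{thm1}
Conjectures \ref{conjone} and \ref{conjtwo} both hold for all $A\ge0$, $B\ge0$
and $1\le p<\infty$. That is,
\begin{equation}\label{main}
\Phi_p(A^\da,B^\da)\le\Phi_p(A,B)\le\Phi_p(A^\da,B^\ua)
\end{equation}
for $1\le p\le2$, and both inequalities are reversed for $p\ge2$. If
$p\ne1,2$, there is equality on the left (respectively, on the right) if and
only if $(U^*AU,U^*BU)$ equals $(A^\da,B^\da)$ (respectively, $(A^\da,B^\ua)$)
for some unitary $U$.
\end{thm}

\begin{thm}\label{thm2}
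Let $A$ and $B$ be Hermitian. Conjecture \ref{conjtwo} holds for $1\le p\le2$
if $A+B\ge0$ and $A-B\ge0$. It holds for $1\le p\le3$ if $A\ge|B|$.
\end{thm}

In particular, the assertion of \cite{CL} recalled in item 3 is correct as it
stands, and even under the strictly weaker hypothesis $A\pm B\ge0$. Examples in
the appendix show that the positivity of $B$ cannot be dropped from Theorem
\ref{thm1}, and that the exponent $3$ in Theorem \ref{thm2} cannot be
increased.

As in \cite{CL}, we deal with an indefinite $B$ by comparing it with $|B|$. For
$A\ge|B|$ and $1\le p\le2$, the next lemma was proved there by operator
monotonicity. That argument is not available when $A-|B|$ has negative
eigenvalues.

\begin{lm}\label{absolute}
Let $A$ and $B$ be Hermitian. If $A\pm B\ge0$ and $1\le p\le2$, then
$$\Phi_p(A,B)\le\Phi_p(A,|B|)\ .$$
If $A\ge|B|$ and $2\le p\le3$, the opposite inequality holds.
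\end{lm}

\noindent{\bf Proof:} Both hypotheses survive the replacement of $(A,B)$ by
$(A+2\epsilon,B+\epsilon)$, $\epsilon>0$. By continuity, we may therefore
assume that $B$ is invertible, that $A\pm B>0$, and that $p$ is not an integer.
Put $S=A+|B|>0$ and $T=A-|B|$. Let $-z_1\le\dots\le-z_k$ be the negative
eigenvalues of $T$, if any, and for $z>0$ let
$$\Delta(z)=\frac{\det(z+S)\det(z+T)}{\det(z+A+B)\det(z+A-B)}\ .$$

\textit{(Step One: An integral representation)} Let $q\in\{1,2\}$ be the
integer part of $p$, and let $\ell$ be the Taylor polynomial of degree $q$ of
$\log(1+u)$ at $0$. For real $x$,
\begin{equation}\label{mellin}
\frac{p\sin\pi p}{\pi}\int_0^\infty
\Big(\log\Big|1+\frac xz\Big|-\ell\Big(\frac xz\Big)\Big)z^{p-1}\dd z
=\begin{cases}x^p&x\ge0\ ,\\ |x|^p\cos\pi p&x<0\ .\end{cases}
\end{equation}
Indeed, the substitution $u=|x|/z$ and an integration by parts reduce this to
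Euler's integrals
$$\int_0^\infty\frac{u^{\gamma-1}}{1+u}\dd u=\frac{\pi}{\sin\pi\gamma}\ ,\qquad
{\rm p.v.}\int_0^\infty\frac{u^{\gamma-1}}{1-u}\dd u=\pi\cot\pi\gamma\ ,$$
with $\gamma=q+1-p\in(0,1)$. Apply (\ref{mellin}) to the eigenvalues of $S$,
$T$ and $A\pm B$. Since $\tr(S^j+T^j)=\tr((A+B)^j+(A-B)^j)$ for $j=1,2$, the
terms containing $\ell$ cancel, and we obtain
\begin{equation}\label{difference}
\Phi_p(A,|B|)-\Phi_p(A,B)=(1-\cos\pi p)\sum_{j=1}^kz_j^p
+\frac{p\sin\pi p}{\pi}\int_0^\infty z^{p-1}\log|\Delta(z)|\dd z\ .
\end{equation}

\textit{(Step Two: Factorization of $\Delta$)} Let $P_+$ and $P_-$ be the
projections onto the positive and negative spectral subspaces of $B$, and let
$L=(2|B|)^{1/2}$, so that $LP_\pm L=|B|\pm B$. For $z\ge0$, define
$$G(z)=1-L(z+S)^{-1}L\ ,\qquad E(z)=P_+G(z)P_++P_-G(z)P_-\ .$$
With $K=(z+S)^{-1/2}L$ we have $G=1-K^*K$, while
\begin{align*}
1-KK^*&=(z+S)^{-1/2}(z+T)(z+S)^{-1/2}\ ,\\
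1-KP_\pm K^*&=(z+S)^{-1/2}(z+A\mp B)(z+S)^{-1/2}\ .
\end{align*}
The first of these has the same eigenvalues as $G$. The second has the same
eigenvalues as $1-P_\pm K^*KP_\pm=P_\mp+P_\pm GP_\pm$. It follows that $E>0$,
and that the matrix $F=E^{-1/2}GE^{-1/2}$ has determinant $\Delta(z)$. By
Sylvester's law of inertia, $F$ has the same numbers of negative, zero and
positive eigenvalues as $z+T$.

The unitary $V=P_+-P_-$ commutes with $E$, and $VGV=2E-G$. Hence $VFV=2-F$, and
the spectrum of $F$ is symmetric about $1$. It consists of numbers
$1\pm m_j(z)$, where $m_1(z)\ge\dots\ge m_{\lfloor n/2\rfloor}(z)\ge0$,
together with one further eigenvalue $1$ if $n$ is odd. Thus
\begin{equation}\label{factor}
\Delta(z)=\prod_j\left(1-m_j(z)^2\right)\ .
\end{equation}
Comparing the signs of the eigenvalues of $F$ and of $z+T$, we see that
$k\le\lfloor n/2\rfloor$, and that for $z>0$,
\begin{equation}\label{signs}
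{\rm sgn}(1-m_j(z))={\rm sgn}(z-z_j)\quad(j\le k)\ ,\qquad
m_j(z)<1\quad(j>k)\ .
\end{equation}
If $A\ge|B|$, then $k=0$ and $0<\Delta\le1$. Since $\sin\pi p>0$ for $2<p<3$,
the second assertion of the lemma follows from (\ref{difference}).

\textit{(Step Three: The negative eigenvalues of $T$)} Now let $1<p<2$. For
each vector $v\ne0$, the function $\langle v,G(z)v\rangle$ is increasing and
concave on $[0,\infty)$. Therefore $\langle v,E(z)v\rangle$ is concave, and,
being positive at $z=0$, it becomes decreasing when divided by $z$. By the
min--max principle,
$$z(1+m_j(z))=\max_{\dim{\cal V}=j}\ \min_{0\ne v\in{\cal V}}\
\frac{\langle v,G(z)v\rangle}{z^{-1}\langle v,E(z)v\rangle}\ .$$
The left side is positive, and each quotient on the right increases with $z$
once it is positive. Hence $z(1+m_j(z))$ is increasing.

For $j\le k$, this function equals $2z_j$ at $z=z_j$. Together with
(\ref{signs}), this gives
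$$1<m_j(z)\le\frac{2z_j}{z}-1\quad(z<z_j)\ ,\qquad
\frac{2z_j}{z}-1\le m_j(z)<1\quad(z>z_j)\ .$$
Consequently $|1-m_j(z)^2|\le\omega(z/z_j)$, where $\omega(u)=4|1-u|/u^2$ for
$u<2$ and $\omega(u)=1$ for $u\ge2$. The factors in (\ref{factor}) with $j>k$
lie in $(0,1]$, and so
$$p\int_0^\infty z^{p-1}\log|\Delta(z)|\dd z\le c_p\sum_{j=1}^kz_j^p\ ,$$
where, after an integration by parts,
$$c_p=p\int_0^2u^{p-1}\log\omega(u)\dd u
=\frac{2^{p+1}}p-\int_0^2\frac{u^p-1}{u-1}\dd u\ .$$
The last integrand equals $p\int_0^1(1-\tau+\tau u)^{p-1}\dd\tau$, and so it is
concave. The trapezoid rule with nodes $0,1,2$ then bounds its integral below
by $p+2^{p-1}$. By convexity, $2^p\le2p$ and $2^{p-1}\ge2-2(2-p)$ for
$1\le p\le2$. Hence $c_p\le3(2-p)$.

Finally, put $\alpha=\pi(2-p)\in(0,\pi)$. Then $\sin\pi p=-\sin\alpha$ and
$1-\cos\pi p=\sin\alpha\tan(\alpha/2)\ge\frac12\alpha\sin\alpha$, so that
(\ref{difference}) yields
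$$\Phi_p(A,|B|)-\Phi_p(A,B)\ge
\Big(\frac12-\frac3{\pi^2}\Big)\,\alpha\sin\alpha\,\sum_{j=1}^kz_j^p\ge0\ .$$
\qed

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

Let $X$ and $Y$ be invertible Hermitian matrices, and let
$\zeta_1,\dots,\zeta_n$ be the eigenvalues of $XY^{-1}$, counted with algebraic
multiplicity. Taking arguments in $(-\pi,\pi]$, define
\begin{equation}\label{theta}
\theta(X,Y)=\frac1\pi\sum_{j=1}^n|\arg\zeta_j|\ .
\end{equation}
This is a continuous function of the invertible pair $(X,Y)$, with values in
$[0,n]$. For diagonal matrices it counts the places at which the diagonal
entries have opposite signs. For real $x$ and $y$,
\begin{equation}\label{scaling}
\theta(xX,yY)=\begin{cases}\theta(X,Y)&xy>0\ ,\\
n-\theta(X,Y)&xy<0\ .\end{cases}
\end{equation}

Two more properties of $\theta$ are needed. The first is a pointwise
rearrangement inequality, and the second recovers the trace norm from $\theta$.

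\begin{lm}\label{pointwise}
For all invertible Hermitian $X$ and $Y$,
$$\theta(X^\da,Y^\da)\le\theta(X,Y)\le\theta(X^\da,Y^\ua)\ .$$
The three numbers coincide if $X$ or $Y$ is positive or negative definite.
\end{lm}

\begin{thm}\label{tracenorm}
For all Hermitian $A$ and $B$,
\begin{equation}\label{line}
\|A-B\|_1=\int_\R\theta(A-s,B-s)\dd s\ .
\end{equation}
\end{thm}

Together they give the matrix version of (\ref{hoeffding}). For Hermitian $A$
and $B$, and for $s$ and $t$ outside their respective spectra, put
\begin{align*}
D_1(s,t)&=\tfrac12\left[\theta(A-s,B-t)-\theta(A^\da-s,B^\da-t)\right]\ ,\\
D_2(s,t)&=\tfrac12\left[\theta(A^\da-s,B^\ua-t)-\theta(A-s,B-t)\right]\ .
\end{align*}
Let $Q$ be the rectangle
$[\lambda_{\min}(A),\lambda_{\max}(A)]\times
[\lambda_{\min}(B),\lambda_{\max}(B)]$.

\begin{thm}\label{formula}
The functions $D_1$ and $D_2$ take values in $[0,n/2]$ and vanish outside $Q$.
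If $f\in C^1(\R)$ and $f'$ is locally absolutely continuous, then for all
nonzero real $x$ and $y$,
\begin{align}
\tr f(xA^\da+yB^\da)-\tr f(xA+yB)
&=xy\iint_Qf''(xs+yt)D_1(s,t)\dd s\dd t\ ,\label{first}\\
\tr f(xA+yB)-\tr f(xA^\da+yB^\ua)
&=xy\iint_Qf''(xs+yt)D_2(s,t)\dd s\dd t\ .\label{second}
\end{align}
\end{thm}

Since the kernels do not depend on $f$, $x$ or $y$, these identities may be
added. Let $J(s,t)=\sum_if_i(x_is+y_it)$ be a finite sum of such terms, and put
$J(A,B)=\sum_if_i(x_iA+y_iB)$, as in the Weyl calculus. If
$\partial^2J/\partial s\,\partial t\ge0$ almost everywhere on $Q$, then
$$\tr J(A^\da,B^\ua)\le\tr J(A,B)\le\tr J(A^\da,B^\da)\ .$$
This is Lorentz's inequality (\ref{lorentz}) for arbitrary Hermitian matrices.

\medskip
\noindent{\bf Proof of Lemma \ref{pointwise}:} Let $\mu$ and $\nu$ be the
numbers of positive eigenvalues of $X$ and $Y$, so that
$\theta(X^\da,Y^\da)=|\mu-\nu|$. If $\min(\mu,\nu)<j\le\max(\mu,\nu)$, then the
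$j$th largest eigenvalue of $X+rY$ has opposite signs at $r=0$ and for large
$r$, and so it vanishes at some $r_j>0$. If $d$ of the numbers $r_j$ are equal
to $r$, then $\dim\ker(X+rY)\ge d$, and $-r$ is an eigenvalue of $XY^{-1}$ of
multiplicity at least $d$. Thus $XY^{-1}$ has at least $|\mu-\nu|$ negative
eigenvalues, each of which contributes $1$ to (\ref{theta}). This proves the
first inequality.

The second inequality is the first one for the pair $(X,-Y)$, in view of
(\ref{scaling}) and $(-Y)^\da=-Y^\ua$. If $X$ or $Y$ is definite, the number of
places with opposite signs does not depend on the ordering, and so the two
outer terms are equal. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{tracenorm}:}
\textit{(Step One: From arguments to determinants)} For complex $\zeta\ne0$,
\begin{equation}\label{arg}
\int_0^\infty\log\left|\frac{\zeta-r}{\zeta+r}\right|\frac{{\rm d}r}r
=\pi|\arg\zeta|-\frac{\pi^2}2\ .
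\end{equation}
It suffices to check this for $\zeta=e^{i\varphi}$, $0\le\varphi\le\pi$. Both
sides vanish at $\varphi=\pi/2$. For $0<\varphi<\pi$, the derivative of the
left side is
$$\int_\R\frac{\sin\varphi}{(r-\cos\varphi)^2+\sin^2\varphi}\dd r=\pi\ ,$$
and the endpoints follow by monotone convergence. For fixed $\zeta$ the
integrand in (\ref{arg}) does not change sign, so the integral of its absolute
value is at most $\pi^2/2$.

For $r\ne-1$, let $M_r=(A+rB)/(1+r)$. If $s$ is not an eigenvalue of $A$ or
$B$, the eigenvalues $\zeta_j$ of $(A-s)(B-s)^{-1}$ satisfy
$$\prod_{j=1}^n\frac{\zeta_j+r}{1+r}=\frac{\det(M_r-s)}{\det(B-s)}\ .$$
Subtract (\ref{arg}) for $\zeta=1$ from (\ref{arg}) for $\zeta=\zeta_j$, and
sum on $j$. The result is
\begin{equation}\label{logdet}
\pi^2\theta(A-s,B-s)=\int_0^\infty
\log\left|\frac{\det(M_{-r}-s)}{\det(M_r-s)}\right|\frac{{\rm d}r}r\ .
\end{equation}
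The integral of the absolute value is at most $n\pi^2$, for every such $s$. We
may therefore integrate over $-R<s<R$ and use Fubini's theorem.

For real $\lambda$,
$\int_{-R}^R\log|\lambda-s|\dd s=2R\log R-2R+Rh(\lambda/R)$, where
$$h(u)=(1+u)\log|1+u|+(1-u)\log|1-u|
=\int_0^u\log\left|\frac{1+v}{1-v}\right|\dd v\ .$$
The function $h$ is even, continuous, and increasing on $[0,\infty)$. It
satisfies $h(u)=O(u^2)$ and $h'(u)=O(|u|)$ at $0$, and $h(u)=O(\log|u|)$ at
infinity. An integration by parts, followed by (\ref{arg}) with $\zeta=-1$,
gives $\int_0^\infty h(w)w^{-2}\dd w=\pi^2/2$. Hence, by scaling,
\begin{equation}\label{hint}
\int_0^\infty\tr h(wC)\,\frac{{\rm d}w}{w^2}=\frac{\pi^2}2\|C\|_1
\end{equation}
for every Hermitian $C$.

The substitution $r\mapsto1/r$ exchanges the roles of $A$ and $B$ in
$M_{\pm r}$. Splitting the $r$ integral at $1$, we obtain
\begin{equation}\label{split}
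\pi^2\int_{-R}^R\theta(A-s,B-s)\dd s=I_R(A,B)+I_R(B,A)\ ,
\end{equation}
where
$$I_R(A,B)=R\int_0^1\tr\big[h(M_{-r}/R)-h(M_r/R)\big]\frac{{\rm d}r}r\ .$$

\textit{(Step Two: The limit $R\to\infty$)} Only the pole of $M_{-r}$ at $r=1$
contributes to the limit. Indeed, for $0<r\le1/2$ the matrices $M_{\pm r}$ are
uniformly bounded and $\|M_r-M_{-r}\|_\infty=O(r)$. By Weyl's inequality, their
ordered eigenvalues differ by $O(r)$, and so the trace in $I_R$ is $O(r/R^2)$.
For $1/2<r<1$ we have $\tr h(M_r/R)=O(1/R^2)$, uniformly in $r$. These two
parts contribute $O(1/R)$.

In the part that remains, write $M_{-r}=B+(A-B)/(1-r)$ and substitute
$1/(1-r)=Rw$. This gives
$$I_R(A,B)=\int_{2/R}^\infty\frac{\tr h\big(B/R+w(A-B)\big)}{1-1/(Rw)}\,
\frac{{\rm d}w}{w^2}+O(1/R)\ .$$
For $w>2/R$, the integrand lies between $0$ and the integrable function
$2nh(cw)/w^2$, where $c=\|B\|_\infty+\|A-B\|_\infty$. By dominated convergence
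and (\ref{hint}), $I_R(A,B)$ tends to $\frac{\pi^2}{2}\|A-B\|_1$. So does
$I_R(B,A)$, and (\ref{line}) follows from (\ref{split}). \qed

\medskip
\noindent{\bf Proof of Theorem \ref{formula}:} The first sentence follows from
Lemma \ref{pointwise}, since outside $Q$ one of $A-s$ and $B-t$ is definite.

Fix $u\in\R$, and apply Theorem \ref{tracenorm} to the matrices $xA$ and
$u-yB$, writing the variable of integration as $xs$. With $t=(u-xs)/y$, we get
$$\|xA+yB-u\|_1=|x|\int_\R\theta\big(x(A-s),-y(B-t)\big)\dd s\ .$$
Subtract this from the same identity for $(A^\da,B^\da)$. By (\ref{scaling}),
\begin{equation}\label{radon}
\|xA^\da+yB^\da-u\|_1-\|xA+yB-u\|_1
=2|x|\,{\rm sgn}(xy)\int_\R D_1\Big(s,\frac{u-xs}y\Big)\dd s\ .
\end{equation}
Choose $R>|x|\,\|A\|_\infty+|y|\,\|B\|_\infty$. On $[-R,R]$, the function
$f(\lambda)$ differs from $\frac12\int_{-R}^R|\lambda-u|f''(u)\dd u$ by an
affine function, and affine functions contribute nothing to the left side of
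(\ref{first}). Multiply (\ref{radon}) by $f''(u)/2$, integrate over $[-R,R]$,
and substitute $u=xs+yt$. The result is (\ref{first}). All the integrals
converge absolutely, because $f''$ is locally integrable and $D_1$ is bounded
and vanishes outside $Q$. The same computation with $B^\ua$ in place of $B^\da$
has $-D_2$ in place of $D_1$, and gives (\ref{second}). \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm1}:} By continuity we may assume that
$p>1$. Then Theorem \ref{formula} applies to $f(u)=|u|^p$. Adding the cases
$(x,y)=(1,1)$ and $(x,y)=(1,-1)$, we find
\begin{align*}
\Phi_p(A,B)-\Phi_p(A^\da,B^\da)&=\iint_Q\kappa_p(s,t)D_1(s,t)\dd s\dd t\ ,\\
\Phi_p(A^\da,B^\ua)-\Phi_p(A,B)&=\iint_Q\kappa_p(s,t)D_2(s,t)\dd s\dd t\ ,
\end{align*}
where
$$\kappa_p(s,t)=p(p-1)\left(|s-t|^{p-2}-|s+t|^{p-2}\right)\ .$$
Since $A,B\ge0$, the rectangle $Q$ lies in the quadrant $s,t\ge0$, where
$0<|s-t|<s+t$ almost everywhere. Thus $\kappa_p$ has the sign of $2-p$ almost
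everywhere on $Q$, and the inequalities are proved.

Suppose that $p\ne1,2$ and that there is equality on the left in (\ref{main}).
Then $D_1=0$ almost everywhere. Now (\ref{first}), with $f(u)=u^2/2$ and
$x=y=1$, reads
$$\tr(A^\da B^\da)-\tr(AB)=\iint_QD_1(s,t)\dd s\dd t\ .$$
This quantity is nonnegative for every Hermitian pair and zero for ours. Hence
$\tr(AUBU^*)$, as a function of the unitary $U$, is maximal at $U=1$.
Differentiating there gives $AB=BA$. Let $a_j$ and $b_j$ be the eigenvalues in
a common orthonormal eigenbasis. Maximality under transpositions gives
$(a_i-a_j)(b_i-b_j)\ge0$ for all $i$ and $j$, so the basis can be ordered to
make both sequences decreasing. For equality on the right, argue in the same
way with $D_2$ and the minimum of $\tr(AUBU^*)$. The converses follow from
unitary invariance. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm2}:} Note that $A\ge|B|$ implies
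$A\pm B\ge0$, which in turn implies $A\ge0$. For $1\le p\le2$, Lemma
\ref{absolute} and Theorem \ref{thm1}, the latter applied to $A$ and $|B|$,
give
$$\Phi_p(A,B)\le\Phi_p(A,|B|)\le\Phi_p(A^\da,|B|^\ua)\ .$$
If $A\ge|B|$ and $2\le p\le3$, the same two results give both inequalities in
the opposite direction. \qed

\appendix
\section{Appendix: Remarks on Theorems \ref{thm1}, \ref{thm2} and
\ref{formula}}

We first examine the hypotheses. Following Chayes \cite{Ch}, take $A\ge0$
diagonal and $B$ a multiple of
$\sigma=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$. Then $|B|$
is a multiple of the identity, and the right sides of (\ref{C1}) and (\ref{C2})
both equal $\Phi_p(A,|B|)$. With $\delta=\Phi_p(A,B)-\Phi_p(A,|B|)$, Conjecture
\ref{conjone} says that $(2-p)\delta\ge0$, and Conjecture \ref{conjtwo} says
that $(2-p)\delta\le0$.

\begin{enumerate}
\item Let $A={\rm diag}(2,1)$ and $B=\epsilon\sigma$, so that $A\ge|B|$ for
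small $\epsilon>0$. This is a variant of an example in \cite{Ch}. The
eigenvalues of $A\pm B$ are $2+\epsilon^2$ and $1-\epsilon^2$, up to
$O(\epsilon^4)$. Hence, with $f(u)=u^p$,
$$\delta=2\epsilon^2\left(\int_1^2f''(u)\dd u-\frac{f''(1)+f''(2)}2\right)
+O(\epsilon^4)\ .$$
The function $f''$ is strictly convex for $1<p<2$ and for $p>3$, and strictly
concave for $2<p<3$. So Conjecture \ref{conjone} fails for $1<p<3$, $p\ne2$,
and Conjecture \ref{conjtwo} fails for every $p>3$.

\item Let $A={\rm diag}(a,0)$ and $B=\sigma$. The singular values of $A+B$, and
also of $A-B$, are $\sqrt{1+a^2/4}\pm a/2$. For small $a>0$ we get
$\delta=\frac12p(2-p)a^2+O(a^4)$. Thus $A\ge0$ alone does not imply Conjecture
\ref{conjtwo} for any $p\ne2$. For $a=2$ and $p=1$ we get
$\delta=4\sqrt2-6<0$, so Conjecture \ref{conjone} fails at $p=1$ too.

\item Let $A={\rm diag}(2,1/2)$, $B=\sigma$ and $p=3$. Then $A\pm B\ge0$ and
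$\delta=-1/4$. So the weaker hypothesis in Theorem \ref{thm2} is not enough for
$p$ near $3$. We do not know whether it is enough for $p$ slightly larger
than $2$.
\end{enumerate}

Next, we justify the statement made in Section \ref{definitions} about $p\ge3$.
It is a direct consequence of the following theorem of Kumar and Meka
\cite{KM}, which is not used elsewhere in this paper. If $A$ and $B$ are
Hermitian, with eigenvalues $a_i$, $b_j$ and orthonormal eigenvectors $u_i$,
$v_j$, and if $f\in C^2(\R)$ has a convex second derivative, then
$$\tr f(A+B)\le\sum_{i,j}|\langle u_i,v_j\rangle|^2f(a_i+b_j)\ .$$
For $p\ge3$, take $f(u)=|u|^p$ and use both $B$ and $-B$. This gives
$$\Phi_p(A,B)\le\sum_{i,j}|\langle u_i,v_j\rangle|^2
\Big((|a_i|+|b_j|)^p+\big||a_i|-|b_j|\big|^p\Big)\ .$$
The weights form a doubly stochastic matrix. By Birkhoff's theorem and the
commutative case, the right side is at most $\Phi_p(|A|^\da,|B|^\da)$. For
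general matrices, replace $A$ by
$\left[\begin{smallmatrix}0&A\\A^*&0\end{smallmatrix}\right]$, and likewise
$B$, which doubles both sides of (\ref{C1}). In view of the examples above,
Conjecture \ref{conjone} holds for all matrices precisely when $p=2$ or
$p\ge3$.

Finally, Theorem \ref{formula} also gives a rearrangement inequality for
products. Let $A,B\ge0$ and $k,l\ge1$, and let $W_{k,l}(A,B)$ be the mean of
the traces of the $\binom{k+l}k$ words with $k$ letters $A$ and $l$ letters
$B$. Take $f(u)=u^{k+l}$ in (\ref{second}), and compare the coefficients of
$x^ky^l$. We obtain
$$W_{k,l}(A,B)-\tr\left((A^\da)^k(B^\ua)^l\right)
=kl\iint_Qs^{k-1}t^{l-1}D_2(s,t)\dd s\dd t\ge0\ .$$
This is the best possible lower bound for $W_{k,l}$ in terms of the two
spectra. The weaker statement $W_{k,l}\ge0$ is the form that Lieb and Seiringer
\cite{LS} gave to the Bessis--Moussa--Villani conjecture, which was first
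proved by Stahl \cite{St}. Another proof is in \cite{He}, and a different lower
bound, which depends on the eigenvectors as well, is in \cite{DLV}.

\end{document}
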